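\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\glob}{gl.dim}
\DeclareMathOperator{\gfd}{\mbox{$\nabla$}.f.d.}
\newcommand{\partn}{\Lambda^+}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\parskip5pt
\parindent0pt

\title[A parity argument for the global dimension]{A parity argument
for the global dimension of quasi-hereditary algebras with duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a quasi-hereditary algebra with a
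simple preserving duality has global dimension equal to twice its
$\nabla$-filtration dimension. This is a theorem of Erdmann and Parker
under a monotonicity hypothesis, and of Mazorchuk and Ovsienko in
general. We filter the complex which computes the extensions between a
module and its dual, with one section for each weight. In each section
the highest non-zero cohomology lies in even degree, and this rules out
cancellation at the top. Neither tilting modules nor truncated algebras
are needed.
\end{abstract}
\maketitle

\section*{Introduction}

The quasi-hereditary algebras of Cline, Parshall and Scott \cite{CPS}
are the algebras whose module categories are highest weight categories
with finitely many weights. Their global dimension is finite (see
\cite{DR1}), and it is natural to ask for its exact value. Many of the
examples from Lie theory, such as Schur algebras and blocks of category
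$\mathcal O$, carry a duality $^\circ$ which fixes the simple modules.
For such an algebra $S$ the answer is given by the $\nabla$-filtration
dimension, an invariant which goes back to Friedlander and Parshall
\cite{FP}.

The inequality $\glob(S)\le 2\gfd(S)$ follows from work of Parker
\cite{Par}, and the question of equality was raised in \cite{ZC,MP}.
Erdmann and Parker \cite[theorem 2.2.1]{EP} considered algebras for
which $\mu<\lambda$ implies $\gfd(L(\mu))<\gfd(L(\lambda))$. Writing
$n=\gfd(S)$, they proved that $\glob(S)=2n$, and that
$\Ext_S^{2n}(Q^\circ,Q)\ne0$ whenever $\gfd(Q)=n$. Mazorchuk and
Ovsienko \cite[corollaries 1 and 6]{MO} removed the monotonicity
hypothesis by working with complexes of tilting modules. They showed
that $\Ext_S^{2d}(M^\circ,M)\neq0$ for every non-zero $M$, where
$d=\gfd(M)$. (Their statement is the dual one; it is also recorded in
\cite[lemma 3.3]{HX}.)

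In this paper we obtain the general result directly from the definition
of a quasi-hereditary algebra, over any field. A projective resolution
of $M^\circ$ is filtered by weights, and hence so is the complex
computing $\Ext_S^*(M^\circ,M)$. Because of the duality, the cohomology
of the section at $\lambda$ behaves like the square of
$\Ext_S^*(\Delta(\lambda),M)$, so its top degree is even. A connecting
homomorphism changes degree by one, and therefore the largest of these
top degrees survives. This gives the upper bound and the non-vanishing
at the same time.

Section \ref{sect:prelim} contains the definitions and the three
standard facts that we need, with their proofs. The theorem is proved in
section \ref{sect:glob}, which ends with a comparison with earlier
arguments and an account of the ideas we have borrowed.

\section{Preliminaries}\label{sect:prelim}
\setcounter{subsection}{1}

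Throughout, $S$ is a finite-dimensional algebra over a field $k$, modules
are finite-dimensional, and $\Hom$ and $\Ext$ are taken over $S$. The
simple modules $L(\lambda)$ are indexed by a poset $\partn$, and
$L(\lambda)$ has projective cover $P(\lambda)$ and injective hull
$I(\lambda)$.

\begin{defn}\label{defn:qha}
Among the quotients of $P(\lambda)$ whose composition factors $L(\mu)$
all satisfy $\mu\le\lambda$, let $\Delta(\lambda)$ be the largest. Let
$\nabla(\lambda)$ be the largest submodule of $I(\lambda)$ with the same
property. The algebra $S$ is \emph{quasi-hereditary} if, for all
$\lambda$,
\begin{enumerate}
\item[(i)] $L(\lambda)$ has multiplicity one in $\Delta(\lambda)$, and
\item[(ii)] the kernel of $P(\lambda)\to\Delta(\lambda)$ is filtered by
modules $\Delta(\mu)$ with $\mu>\lambda$.
\end{enumerate}
\end{defn}

From now on $S$ is quasi-hereditary and has a \emph{simple preserving
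duality}, meaning a contravariant self-equivalence $^\circ$ of its module
category with $L(\lambda)^\circ\cong L(\lambda)$ for all $\lambda$. Such
a functor is exact and interchanges $P(\lambda)$ with $I(\lambda)$, so it
interchanges $\Delta(\lambda)$ with $\nabla(\lambda)$. Hence for every
module $M$ and every $a\ge0$ there is an isomorphism of groups
\begin{equation}\label{eq:dual}
\Ext^a(\Delta(\lambda),M)\cong\Ext^a(M^\circ,\nabla(\lambda)).
\end{equation}

\begin{defn}
For $M\ne0$, the \emph{$\nabla$-filtration dimension} $\gfd(M)$ is the
largest $d$ such that $\Ext^d(\Delta(\lambda),M)\ne0$ for some $\lambda$.
The supremum of these numbers over all $M\neq 0$ is denoted by $\gfd(S)$.
\end{defn}

Such a $d$ exists, since some $\Delta(\lambda)$ maps non-trivially to the
socle of $M$, and each $\Delta(\lambda)$ has finite projective dimension
by (ii) and descending induction. It is also the least length of a
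resolution of $M$ by $\nabla$-filtered modules
\cite[proposition 3.4]{FP}, but we shall not use this.

We label the weights $1,\ldots,m$ so that smaller weights have smaller
labels, and from here on inequalities refer to these integers. The next
lemma is standard (see \cite{DR2}).

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] $\End(\Delta(i))$ is a division ring.
\item[(ii)] $\Hom(\Delta(i),\nabla(j))\ne0$ if and only if $i=j$, and
$\Ext^1(\Delta(i),\nabla(j))=0$ for all $i,j$.
\item[(iii)] Each projective module $P$ has a filtration
$P=F_1P\supseteq\cdots\supseteq F_{m+1}P=0$ in which $F_iP/F_{i+1}P$ is a
direct sum of copies of $\Delta(i)$. Homomorphisms between projective
modules preserve these filtrations.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The image of a non-zero endomorphism has head $L(i)$, which does not
occur in the radical of $\Delta(i)$. So the endomorphism is onto, and
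hence bijective.

(ii) The image of a non-zero map $\Delta(i)\to\nabla(j)$ has head $L(i)$
and socle $L(j)$, so $i\le j\le i$. For $i=j$ there is the map through
$L(i)$. Next, the kernel of $P(i)\to\Delta(i)$ has no quotient $L(j)$
with $j\le i$, and so
\begin{equation}\label{eq:ext1}
\Ext^1(\Delta(i),L(j))=0\qquad\text{for }j\le i.
\end{equation}
Thus $\Ext^1(\Delta(i),\nabla(j))=0$ for $j\le i$, and by \eqref{eq:dual}
we may interchange $i$ and $j$.

(iii) By \eqref{eq:ext1} we have $\Ext^1(\Delta(i),\Delta(j))=0$ for
$j\le i$. So in a $\Delta$-filtration of $P$ we may move larger labels
below smaller ones, and the sections with a common label then form a
direct sum. If $P'$ is also projective, then
$\Hom(F_iP,P'/F_iP')=0$, because $F_iP$ is filtered by modules with head
$L(j)$, $j\ge i$, and no such $L(j)$ occurs in $P'/F_iP'$.
\end{proof}

\section{Top degrees and the global dimension}\label{sect:glob}

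\subsection{Complexes with even top degree}
The \emph{top degree} of a cochain complex $C$ is
$t(C)=\sup\{j\mid H^j(C)\ne0\}$, so that $t(C)=-\infty$ when $C$ is exact.

\begin{lem}\label{lem:parity}
Let $C$ have a finite filtration by subcomplexes, with sections
$C_1,\ldots,C_m$. If each $t(C_i)$ is an even integer or $-\infty$, then
$t(C)=\max_i t(C_i)$.
\end{lem}

\begin{proof}
By induction we need only treat an exact sequence
$0\to C_1\to C\to C_2\to0$. Let $s$ be the larger of $t(C_1)$ and
$t(C_2)$. The long exact sequence gives $t(C)\le s$, so we may assume
that $s$ is finite. Consider
$$H^{s-1}(C_2)\to H^s(C_1)\to H^s(C)\to H^s(C_2)\to0.$$
If $t(C_2)=s$, then $H^s(C)$ maps onto a non-zero group. Otherwise
$t(C_2)\le s-2$ by parity, and the non-zero group $H^s(C_1)$ embeds in
$H^s(C)$.
\end{proof}

\subsection{The main theorem}
We apply this to the complex which computes $\Ext^*(M^\circ,M)$.

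\begin{thm}\label{thm:main}
Let $S$ be a quasi-hereditary algebra with a simple preserving duality,
and let $M$ be a non-zero $S$-module. Then the largest $j$ for which
$\Ext^j(M^\circ,M)\ne0$ is $2\gfd(M)$.
\end{thm}

\begin{proof}
Take a projective resolution $P$ of $M^\circ$ and an injective resolution
$I$ of $M$. For a chain complex $K$ in non-negative degrees, let
$\Hom(K,I)$ be the total complex, which has
$\bigoplus_{a+b=j}\Hom(K_a,I^b)$ in degree $j$. The cohomology of
$\Hom(P,I)$ is $\Ext^*(M^\circ,M)$ (see \cite[\S2.7]{Wei}).

By lemma \ref{lem:basic}(iii) the $F_iP$ are subcomplexes of $P$. Put
$K(i)=F_iP/F_{i+1}P$. The functor $\Hom(-,I)$ is exact, so $\Hom(P,I)$
has a filtration with sections $\Hom(K(i),I)$. Let
$$d_i=\sup\{b\mid\Ext^b(\Delta(i),M)\ne0\},$$
which may be $-\infty$. Then $\gfd(M)=\max_i d_i$, so by lemma
\ref{lem:parity} it suffices to show that $\Hom(K(i),I)$ has top degree
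$2d_i$.

The terms of $K(i)$ are sums of copies of $\Delta(i)$, and its
differentials are matrices over the division ring $\End(\Delta(i))$. So
$K(i)$ splits just as a complex of vector spaces does. It is a direct sum
of two-term complexes $\Delta(i)\xrightarrow{\,1\,}\Delta(i)$ and of
one-term complexes $\Delta(i)$, say with $r_a$ of the latter in degree
$a$. The two-term summands are contractible, and hence
\begin{align}
H^j\Hom(K(i),I)&\cong\bigoplus_{a+b=j}\Ext^b(\Delta(i),M)^{\oplus r_a},
\label{eq:square}\\
H^a\Hom(K(i),\nabla(i))&\cong\Hom(\Delta(i),\nabla(i))^{\oplus r_a}.
\label{eq:mult}
\end{align}
By lemma \ref{lem:basic}(ii), both $\Hom(-,\nabla(i))$ and
$\Ext^1(-,\nabla(i))$ vanish on the terms of $P/F_iP$ and of $F_{i+1}P$.
So the natural maps of complexes
$$\Hom(P,\nabla(i))\longrightarrow\Hom(F_iP,\nabla(i))
\longleftarrow\Hom(K(i),\nabla(i))$$
are isomorphisms, and the group in \eqref{eq:mult} is
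$\Ext^a(M^\circ,\nabla(i))$. By \eqref{eq:dual} it follows that $r_a\ne0$
if and only if $\Ext^a(\Delta(i),M)\ne0$. Thus the summand of
\eqref{eq:square} indexed by $(a,b)$ is non-zero exactly when
$\Ext^a(\Delta(i),M)$ and $\Ext^b(\Delta(i),M)$ are both non-zero. The
top degree is therefore $2d_i$.
\end{proof}

In particular we recover both assertions of \cite[theorem 2.2.1]{EP},
without its monotonicity hypothesis.

\begin{cor}
Let $S$ be as in theorem \ref{thm:main} and put $n=\gfd(S)$. Then
$\glob(S)=2n$, and $\Ext^{2n}(Q^\circ,Q)\ne0$ for each $S$-module $Q$
with $\gfd(Q)=n$.
\end{cor}

\begin{proof}
Let $L=\bigoplus_iL(i)$, so that $L^\circ\cong L$. Induction on
composition length shows that $\gfd(S)=\gfd(L)$ and that
$\glob(S)=\sup\{j\mid\Ext^j(L,L)\ne0\}$. Now apply the theorem to $L$ and
to $Q$.
\end{proof}

\begin{example}
This shows that sections can cancel if the two modules are not dual to
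each other. Take the principal block of $\mathcal O$ for
$\mathfrak{sl}_2$. It has two weights, with $\Delta(1)=L(1)$,
$\Delta(2)=P(2)$ and an exact sequence
$0\to\Delta(2)\to P(1)\to\Delta(1)\to0$. For $M=L(2)$ we have $d_1=1$ and
$d_2=0$. The two sections have top degrees $2$ and $0$, and so
$\Ext^2(L(2),L(2))\ne0$. If we keep $M$ but resolve $P(1)$ in place of
$M^\circ$, the top degrees become $1$ and $0$. These do cancel, since
$\Ext^*(P(1),L(2))=0$.
\end{example}

\subsection{Comparison with earlier arguments}
The proof in \cite{EP} is an induction on $\gfd(S)$ through
quasi-hereditary quotients of $S$. It relies on the upper bound from
\cite{Par} and on the invariance of $\Ext$ groups under passage to these
quotients. Both its base case and its inductive step are divided
according to the socle of $Q$.

The simplest earlier proof known to us is the tilting argument of
\cite{MO}, which for quasi-hereditary algebras may be outlined as
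follows. One represents $M$ by a minimal complex of tilting modules,
whose last term $T$ lies in degree $d=\gfd(M)$. An isomorphism
$T^\circ\cong T$ gives a chain map of degree $2d$ from the dual complex,
and minimality shows that this map is not null-homotopic. The final step
is short, but it rests on several earlier results:
\begin{enumerate}
\item[$\bullet$] Ringel's construction and classification of tilting
modules \cite{Rin}, which gives their self-duality;
\item[$\bullet$] the existence of a minimal tilting complex for $M$, and
the identification of its last degree with $\gfd(M)$;
\item[$\bullet$] the fact that homotopy classes of maps between such
complexes compute $\Ext$.
\end{enumerate}
(See \cite{Gru} for an account of this theory.) None of these is used
above. Our resolutions are arbitrary, and all that we need about
quasi-hereditary algebras is proved in section \ref{sect:prelim}. On the
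other hand, \cite{MO} also treats a class of properly stratified
algebras. There $\End(\Delta(i))$ need not be a division ring, and our
proof does not apply.

The ingredients of our argument have their own history. The filtration
$F_iP$ is the one induced by a heredity chain \cite{CPS,DR1}. The groups
\eqref{eq:square} form the first page of a spectral sequence of a kind
familiar for exceptional collections; see Gorodentsev's theorem in
\cite[3.1.5]{Kul}, and \cite{BB} for the relation with highest weight
categories. Cline, Parshall and Scott \cite{CPS2} used parity to express
$\Ext$ groups between simple modules through the groups
$\Ext^*(L,\nabla)$ and $\Ext^*(\Delta,L)$. In their work parity is a
hypothesis, imposed in every degree. What we add is the remark that for
the pair $(M^\circ,M)$ it holds automatically in the top degree of each
section, and that this is enough for the theorem. We know of no earlier
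proof along these lines.

\end{document}
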